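\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\divrg}{\mathrm{div}\,}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Cy}{\mathcal C}
\newcommand{\cA}{\mathcal A}

\begin{document}
\title[Unique continuation]{Strong unique continuation in 2D\\ at the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider real elliptic equations in divergence form in the plane, with measurable leading coefficients, first order coefficients in $L^2$ and potential in $L^1$. We prove that strong unique continuation holds whenever the quadratic form is bounded from below, and we allow a singularity of Hardy type of any size. Counterexamples show that the threshold is exact, and that $L\log L$ is the optimal Orlicz class for the potential.
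\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega\subset\mathbb R^2$ be open and connected. We study real solutions of $Lu=0$ in $\Omega$, where
\begin{equation}\label{op}
Lu=-\divrg(A\nabla u+uB)+C\cdot\nabla u+du
\end{equation}
has real measurable coefficients. We write $A=A_s+hJ$, with $A_s$ symmetric and $J$ the counterclockwise rotation by $\pi/2$, and we assume that
\begin{equation}\label{ell}
K^{-1}|\xi|^2\le A_s\xi\cdot\xi\le K|\xi|^2\quad(\xi\in\mathbb R^2),\qquad \|h\|_{BMO(\mathbb R^2)}\le K .
\end{equation}
This includes all bounded uniformly elliptic matrices, symmetric or not. On the lower order terms we assume
\begin{equation}\label{lot}
Q:=|B|^2+|C|^2+|d|\in L^1_{loc}(\Omega).
\end{equation}
The bilinear form of $L$ is
\[
\fa(u,\varphi)=\int (A\nabla u+uB)\cdot\nabla\varphi+(C\cdot\nabla u+du)\varphi .
\]
A \emph{solution} is a function $u\in W^{1,2}_{loc}$ with $Qu^2\in L^1_{loc}$ such that $\fa(u,\varphi)=0$ for all $\varphi\in C_0^\infty$. The condition on $Qu^2$ is automatic when $Q$ is locally in $L\log L$. Denoting disks by $D_r(x_0)$, with $D_r=D_r(0)$, we say that $u$ has a zero of infinite order at $x_0$ if $\int_{D_r(x_0)}u^2=O(r^n)$ for every $n$.

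\begin{theorem}\label{main}
Assume \eqref{ell} and \eqref{lot}. Suppose that each point of $\Omega$ has a neighborhood $\mathcal U$ such that, for some $\Lambda$,
\begin{equation}\label{semi}
\fa(\varphi,\varphi)\ge-\Lambda\int\varphi^2\qquad\text{for all }\varphi\in C_0^\infty(\mathcal U).
\end{equation}
Then a solution with a zero of infinite order vanishes identically. Condition \eqref{semi} holds, in particular, if $|B|^2+|C|^2+d_-$ is locally in $L\log L$.
\end{theorem}

At the zero itself both hypotheses can be replaced by scale invariant ones.

\begin{theorem}\label{hardy}
Assume \eqref{ell}. Suppose that $\int_{D_{2r}\setminus D_r}Q\le\Lambda$ for $0<r\le R/2$, and that
\[
\fa(\varphi,\varphi)\ge-\Lambda\int\frac{\varphi^2}{|x|^2}\qquad\text{for all }\varphi\in C_0^\infty(D_R\setminus\{0\}).
\]
If $u\not\equiv0$ is a solution in $D_R\setminus\{0\}$, then there is $n$ such that $\int_{D_r}u^2\ge r^n$ for all small $r$.
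\end{theorem}

For instance, this applies when $|B|+|C|\le M|x|^{-1}$ and $|d|\le M|x|^{-2}$, however large $M$ is. The third theorem shows how little room is left in Theorem \ref{main}.

\begin{theorem}\label{sharp}
Let $\Phi$ be nondecreasing on $[0,\infty)$, with $\Phi(0)=0$ and $\liminf_{s\to\infty}\Phi(s)/(s\log s)=0$. There are equations in $D_1$ of each of the types
\begin{itemize}
\item[(a)] $-\Delta u+du=0$, with $d\in L^1$, $d\le0$ and $\int\Phi(|d|)<\infty$,
\item[(b)] $-\Delta u+C\cdot\nabla u=0$, with $\int|C|^2\log^a(e+|C|)<\infty$ for all $a<1$,
\end{itemize}
having a solution $u\in W^{1,2}(D_1)$ with a zero of infinite order at $0$, which does not vanish identically near $0$. In both cases, for every $\theta>1$ there is $r>0$ such that
\begin{equation}\label{theta}
\int Q\varphi^2\le\theta\int|\nabla\varphi|^2\qquad\text{for all }\varphi\in C_0^\infty(D_r).
\end{equation}
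\end{theorem}

For both equations, \eqref{theta} with $\theta=1$ implies \eqref{semi}, and hence unique continuation in $D_r$. So the constant $1$ is the exact threshold, and it is attained.

For measurable $A$, the theory rests on the representation theorems of Bers and Nirenberg \cite{BN} and Bojarski \cite{Bo}. After the works of Alessandrini and Magnanini \cite{AM} and Schulz \cite{Sc}, Alessandrini \cite{A} proved strong unique continuation for \eqref{op} with $A$ bounded, $B,C\in L^q$ and $d\in L^{q/2}$, $q>2$. His theorem is contained in Theorem \ref{main}, which treats $q=2$. Later work, such as \cite{DW,LMNN,LS}, gave quantitative estimates, with lower order terms that are still subcritical. We know of no earlier result at the critical exponent for measurable $A$.

More is known when $A=I$. Sawyer \cite{Sa} proved weak unique continuation for potentials in the Kato class. Kenig and Nadirashvili \cite{KN} showed that it fails for $L^1$ potentials, see also Koch and Tataru \cite{KT}. Kinzebulatov and Shartser \cite{KS} asked whether it holds whenever the self-adjoint Schr\"odinger operator is well defined, and proved this in dimension three for sufficiently small form bounds. For real potentials in the plane and operators defined as form sums, Theorem \ref{main} gives a positive answer. For an arbitrary drift $C\in L^2$, strong unique continuation holds for $W^{2,2}$ solutions, see Chanillo and Sawyer \cite{CS} and Kenig and Wang \cite{KW}. We do not recover that result, which by Theorem \ref{sharp}(b) is false for $W^{1,2}$ solutions. Finally, potentials $O(|x|^{-2})$ were treated by Pan \cite{P}, and the scalar inequality $|\bar\partial f|\le M|f|/|z|$ by Pan and Zhang \cite{PZ}. For complex solutions, a large drift $O(|x|^{-1})$ can destroy strong unique continuation \cite{AB,PW}. Thus reality is essential in Theorem \ref{hardy}.

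From \cite{A} we take the idea of using two positive multipliers. Here they are bounded neither from above nor from below. They turn $L$ into an operator which is no longer uniformly elliptic, but whose coefficients are controlled in every $L^p$. In isothermal coordinates adapted to the solution, we remove the drift by the similarity principle of \cite{BN} and use the classical Carleman estimate for $\bar\partial$ with half-integer exponent. The potential is then absorbed because, for a real function, $\partial u$ controls the whole gradient.

Section 2 contains the reduction to smooth coefficients and the construction of the multipliers. Theorems \ref{main} and \ref{hardy} are proved in Section 3, and Theorem \ref{sharp} in Section 4.

\section{Preliminaries}
We work on the cylinder $\Cy=\mathbb C/2\pi i\mathbb Z$, with coordinate $z=t+i\vartheta$. We set $\Cy(t_1,t_2)=\{t_1<t<t_2\}$ and, for integer $j$,
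\[
Z_j=\Cy(j,j+1),\qquad \widehat Z_j=\Cy(j-1,j+2).
\]

\begin{definition}\label{adm}
Let $G=\Cy(t_1,t_2)$, let $b,d$ be real distributions on $G$, and let
\[
Lu=-\divrg(A\nabla u)+b\cdot\nabla u+du,\qquad
\fa(\varphi,\psi)=\int A\nabla\varphi\cdot\nabla\psi+\langle b,\psi\nabla\varphi\rangle+\langle d,\varphi\psi\rangle .
\]
Given a weight $Q\ge1$, put $\|\varphi\|_Q^2=\int|\nabla\varphi|^2+Q\varphi^2$. We call $L$ \emph{admissible}, with constants $K,\Lambda\ge1$, if $A$ is symmetric with eigenvalues in $[K^{-1},K]$, if $\int_{Z_j\cap G}Q\le\Lambda$ for all $j$, and if
\begin{equation}\label{bounds}
|\fa(\varphi,\psi)|\le\Lambda\|\varphi\|_Q\|\psi\|_Q,\qquad \fa(\varphi,\varphi)\ge-\Lambda\|\varphi\|_2^2
\end{equation}
for all $\varphi,\psi\in C_0^\infty(G)$.
\end{definition}

By truncation and mollification, a compactly supported function with finite norm $\|\cdot\|_Q$ is a limit of test functions in that norm, so $\fa$ extends to such functions. A solution is a function $u\in W^{1,2}_{loc}$ with $Qu^2\in L^1_{loc}$ such that $\fa(\eta u,\psi)=0$ for all test functions $\eta,\psi$ with $\eta=1$ near $\operatorname{supp}\psi$.

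The operator \eqref{op} has this form, with coefficients $A_s$, $C-B+J\nabla h$ and $d-\divrg B$. By \cite{CLMS}, $|\int hJ\nabla\varphi\cdot\nabla\psi|$ is at most an absolute constant times $\|h\|_{BMO}\|\nabla\varphi\|_2\|\nabla\psi\|_2$. The conformal map $x=Re^{-1-z}$ preserves the Dirichlet integral and turns $|x|^{-2}dx$ into the area element of $\Cy$. Hence the operator of Theorem \ref{hardy} becomes admissible in $\Cy(-1,\infty)$, with weight $1+|x|^2Q$ and constants depending only on $K$ and $\Lambda$, and solutions correspond to solutions.

From now on $C$ and $c$ denote positive constants depending only on $K$, $\Lambda$ and on their subscripts, if any. They never depend on the length of $G$ or on the smoothness of the coefficients.

\begin{lemma}\label{smooth}
Let $L$ be admissible in $\Cy(-1,\infty)$, let $u$ be a solution, and let $G=\Cy(0,N)$. For $0<\delta<1$ there are operators $L_\delta$, admissible in $G$ with constants $K+1$, $2\Lambda$ and with coefficients and weight smooth on $\overline G$, and functions $u_\delta\in C^\infty(G)$, such that $u_\delta\to u$ and $L_\delta u_\delta\to0$ in $L^2(G)$ as $\delta\to0$.
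\end{lemma}
\begin{proof}
Multiplying $u$ by a cutoff, we may assume that it has compact support and that $\fa(u,\psi)=0$ for $\psi$ supported in $\Cy(-\frac12,N+\frac12)$. Choose a test function $\tilde u$ with $\|\tilde u-u\|_Q<\delta$. As $\tilde u$ is smooth, there is $\varepsilon<\frac12$ such that $\|\tilde u(\cdot+y)-u\|_Q<\delta$ for $|y|\le\varepsilon$. Let $\omega\ge0$ be a mollifier supported in $\{|y|<\varepsilon\}$, and set $Q'=Q*\omega$,
\[
\fa'(\varphi,\psi)=\int\fa\big(\varphi(\cdot+y),\psi(\cdot+y)\big)\,\omega(y)\,dy .
\]
The coefficients of $\fa'$ are $A*\omega$, $b*\omega$, $d*\omega$. Since $\|\psi\|_{Q'}^2=\int\|\psi(\cdot+y)\|_Q^2\,\omega(y)\,dy$, the form $\fa'$ satisfies \eqref{bounds} with weight $Q'$. For the same reason,
\[
\|\tilde u\|_{Q'}\le\|u\|_Q+1,\qquad |\fa'(\tilde u,\psi)|\le\Lambda\delta\|\psi\|_{Q'}\quad\text{for }\psi\in W^{1,2}_0(G).
\]
Let $L_\delta$ be the operator with form $\fa_\delta(\varphi,\psi)=\fa'(\varphi,\psi)+\delta\int(\nabla\varphi\cdot\nabla\psi+Q'\varphi\psi)$. It is admissible as stated, and $|\fa_\delta(\tilde u,\psi)|\le M\delta\|\psi\|_{Q'}$ with $M=\Lambda+\|u\|_Q+1$. By the Lax--Milgram lemma there is $e\in W^{1,2}_0(G)$ with $(L_\delta+\Lambda+1)e=L_\delta\tilde u$. Testing with $e$ gives
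\[
\delta\|e\|_{Q'}^2+\|e\|_2^2\le M\delta\|e\|_{Q'},
\]
so $\|e\|_2^2\le M^2\delta$. The function $u_\delta=\tilde u-e$ is smooth, and $L_\delta u_\delta=(\Lambda+1)e$.
\end{proof}

Until the end of Proposition \ref{carl}, $L$ is admissible in $G=\Cy(0,N)$, where $N\ge10$ is an integer, and its coefficients and weight are smooth on $\overline G$. The next lemma, and the oscillating test functions used after it, are variants of arguments of Maz'ya and Verbitsky \cite{MV}.

\begin{lemma}\label{drift}
If $\overline{D_3(z_0)}\subset G$, then each component of $b$ can be written in $D_1(z_0)$ as $b_i=\divrg\Gamma_i$, with $\|\Gamma_i\|_{L^p(D_1(z_0))}\le C_p$ for all $p<\infty$.
\end{lemma}
\begin{proof}
Let $D_{3r/2}(y)\subset D_3(z_0)$ and $\psi\in C_0^\infty(D_r(y))$. Let $\eta\in C_0^\infty(D_{3r/2}(y))$ be a standard cutoff equal to $1$ on $D_r(y)$, and let $\ell$ be the $i$-th coordinate of $z-y$. Then
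\[
\int b_i\psi=\fa(\eta\ell,\psi)-\fa(\eta,\ell\psi)-\int A\nabla\ell\cdot\nabla\psi .
\]
We have $\|\eta\|_Q\le C$ and $\|\eta\ell\|_Q\le Cr$. From $\|\nabla\psi\|_2+\|\psi\|_\infty\le Cr^{1/2}\|\nabla\psi\|_4$ we also get $\|\psi\|_Q+r^{-1}\|\ell\psi\|_Q\le Cr^{1/2}\|\nabla\psi\|_4$. Therefore $|\int b_i\psi|\le Cr^{3/2}\|\nabla\psi\|_4$. By the Calder\'on--Zygmund estimate, the solution $\beta_{y,r}$ of $\Delta\beta=b_i$ in $D_r(y)$ with zero boundary values has $\|\nabla\beta_{y,r}\|_{4/3}\le Cr^{3/2}$. So the mean of $|\nabla\beta_{y,r}|$ is at most $C$.

Put $\Gamma_i=\nabla\beta_{z_0,2}$. For $y\in D_{3/2}(z_0)$ and $r\le\frac12$, let $\omega(r)$ be the mean oscillation of $\Gamma_i$ on $D_r(y)$. Since $\Gamma_i-\nabla\beta_{y,r}$ is harmonic,
\[
\omega(\theta r)\le C\theta\,\omega(r)+C\theta^{-2}\qquad(0<\theta\le\tfrac12).
\]
Also $\omega(\frac12)\le C$. Fixing $\theta$ small and iterating, we find $\omega\le C$. The John--Nirenberg inequality concludes the proof.
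\end{proof}

\begin{proposition}\label{mult}
There are smooth positive functions $m,w$ on $\overline G$ with
\[
(L+\Lambda+1)m=0,\qquad (L^*+\Lambda+1)w=0,
\]
and smooth functions $\mu(t),\mu^*(t)$ with derivatives bounded by $C$, such that for $1\le j\le N-2$ and $p<\infty$
\begin{equation}\label{mbd}
\|\nabla\log m\|_{L^2(Z_j)}\le C,\qquad \|(e^{-\mu}m)^{\pm1}\|_{L^p(Z_j)}\le C_p .
\end{equation}
The same bounds hold for $w$ and $\mu^*$.
\end{proposition}
\begin{proof}
The formal adjoint $L^*$ is admissible with the same constants, so we only consider $m$. By \eqref{bounds} and the Fredholm alternative, the equation has a solution with $m=1$ on $\partial G$. Testing with $m_-$ gives $m\ge0$, and then $m>0$ by the strong maximum principle.

Let $g=\log m$, and let $\varphi(t),\eta(t)$ be standard cutoffs in $C_0^\infty(\widehat Z_j)$ with $\varphi=1$ on $Z_j$ and $\eta=1$ on $\operatorname{supp}\varphi$. Testing with $\varphi^2/m$, we obtain
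\[
\int\varphi^2A\nabla g\cdot\nabla g=2\int\varphi A\nabla g\cdot\nabla\varphi+\int(d+\Lambda+1)\varphi^2+\int\varphi^2b\cdot\nabla g .
\]
Here $\int d\varphi^2=\fa(\eta,\varphi^2)\le C$. With $M=4K\Lambda$, $\varphi_1=\varphi\sin(g/M)$ and $\varphi_2=\varphi\cos(g/M)$,
\begin{align*}
\int\varphi^2b\cdot\nabla g&=M\big(\fa(\varphi_1,\varphi_2)-\fa(\varphi_2,\varphi_1)\big)\\
&\le M\Lambda\big(\|\varphi_1\|_Q^2+\|\varphi_2\|_Q^2\big)=M\Lambda\|\varphi\|_Q^2+\frac1{4K}\int\varphi^2|\nabla g|^2 .
\end{align*}
The first bound in \eqref{mbd} follows. By Poincar\'e's inequality, the means $g_j$ of $g$ on $Z_j$ satisfy $|g_{j+1}-g_j|\le C$. We choose $\mu$ with $|\mu'|\le C$ and $|\mu-g_j|\le C$ on $Z_j$. The second bound is then Trudinger's inequality.
\end{proof}

\begin{proposition}\label{red}
Let $\sigma=\mu+\mu^*$ and $G'=\Cy(4,N-4)$. In $G'$ we have
\[
e^{-\sigma}wL(mv)=Pv:=-\divrg(\cA\nabla v)+W\cdot\nabla v+Vv,
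\]
where $\cA,W,V$ are real and smooth. Moreover, for a continuous function $\kappa\ge1$,
\begin{equation}\label{kappa}
\cA\xi\cdot\xi\ge\kappa^{-1}|\xi|^2,\qquad |\cA|+|W|+|V|\le\kappa,\qquad \|\kappa\|_{L^p(Z_j)}\le C_p
\end{equation}
for all $\xi\in\mathbb R^2$, $Z_j\subset G'$ and $p<\infty$.
\end{proposition}
\begin{proof}
Put $\rho=mw$ and $\Theta=mA\nabla w-wA\nabla m+\rho b$. The equation for $m$ gives
\[
wL(mv)=-\divrg(\rho A\nabla v)+\Theta\cdot\nabla v-(\Lambda+1)\rho v ,
\]
and $\divrg\Theta=wLm-mL^*w=0$. So on each unit disk $D$ with center $z_0\in\overline{G'}$ we have $\Theta=J\nabla H_D$, where $H_D$ has mean zero.

Let $p>2$ and let $\Psi\in C_0^\infty(D;\mathbb R^2)$ satisfy $\|\nabla\Psi\|_{p'}\le1$. Then $\Psi$ is bounded in $L^s$ for some $s=s(p)>2$. We write $\Theta=\rho(A\nabla\log(w/m)+b)$, use Lemma \ref{drift} and integrate by parts. By \eqref{mbd} and H\"older's inequality,
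\[
\Big|\int\Theta\cdot\Psi\Big|\le C\int\rho\,(1+|\Gamma|)\Big(|\nabla\Psi|+\big(|\nabla\log m|+|\nabla\log w|\big)|\Psi|\Big)\le C_pe^{\sigma(z_0)} .
\]
Ne\v cas' inequality $\|H_D\|_{L^p(D)}\le C_p\|\nabla H_D\|_{W^{-1,p}(D)}$ now gives $\|e^{-\sigma}H_D\|_{L^p(D)}\le C_p$.

Take a partition of unity $\{\eta_D\}$ on $G'$, subordinate to such disks, with bounded overlap and bounded gradients. Set $H=\sum\eta_DH_D$ and $W_0=-\sum H_DJ\nabla\eta_D$. Then $\Theta=J\nabla H+W_0$, and $J\nabla H\cdot\nabla v=-\divrg(HJ\nabla v)$. The statement follows with
\[
\cA=e^{-\sigma}(\rho A+HJ),\qquad W=e^{-\sigma}W_0-\cA^T\nabla\sigma,\qquad V=-(\Lambda+1)e^{-\sigma}\rho,
\]
and $\kappa=1+Ke^\sigma/\rho+|\cA|+|W|+|V|$.
\end{proof}

\begin{lemma}\label{cacc}
If $v$ is smooth and $\widehat Z_j\subset G'$, then
\[
\|v\|_{L^4(Z_j)}+\|\nabla v\|_{L^{7/4}(Z_j)}\le C\big(\|v\|_{L^1(\widehat Z_j)}+\|Pv\|_{L^{3/2}(\widehat Z_j)}\big).
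\]
\end{lemma}
\begin{proof}
All norms are over $\widehat Z_j$. Let $\eta\in C_0^\infty(\widehat Z_j)$ be a standard cutoff equal to $1$ on $Z_j$. Put $\theta=\eta^4$, $Y=\theta v$ and $X^2=\int\cA\nabla Y\cdot\nabla Y$. By \eqref{kappa} and the inequalities of H\"older and Sobolev, $\|Y\|_9+\|\nabla Y\|_{7/4}\le CX$. We have
\[
\int\theta Y\,Pv=\int\cA(\nabla Y-v\nabla\theta)\cdot(\nabla Y+v\nabla\theta)+YW\cdot(\nabla Y-v\nabla\theta)+VY^2 .
\]
Since $\theta+|\nabla\theta|\le C\eta^3$, Young's inequality gives
\[
X^2\le C\int\kappa^3(\eta^3v)^2+C\|Pv\|_{3/2}\|Y\|_3\le C\|\eta^3v\|_3^2+CX\|Pv\|_{3/2}.
\]
Finally $\|\eta^3v\|_3\le\|Y\|_9^{3/4}\|v\|_1^{1/4}\le CX^{3/4}\|v\|_1^{1/4}$. Hence $X\le C(\|v\|_1+\|Pv\|_{3/2})$.
\end{proof}

\section{Proof of the main Theorems}
Fix a real $v\in C_0^\infty(G')$, and set $\kappa=1$, $W=0$, $V=0$ outside $G'$. Where $\nabla v\ne0$, let $e=\nabla v/|\nabla v|$, write $\cA e=ae+a'Je$, and define, in the basis $(e,Je)$,
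\[
S=\begin{pmatrix}a&a'\\ a'&(1+a'^2)/a\end{pmatrix}.
\]
Elsewhere let $S=I$. Then $S\nabla v=\cA\nabla v$, $\det S=1$, and the eigenvalues of $S$ lie between $(2\kappa^3)^{-1}$ and $2\kappa^3$. Moreover $S$ is bounded, and equals $I$ outside a compact set. By the measurable Riemann mapping theorem \cite[Ch.~V]{Ah}, there is a quasiconformal homeomorphism $\chi$ of $\Cy$, preserving each end, with $D\chi^TD\chi=(\det D\chi)S^{-1}$. Thus
\begin{equation}\label{energy}
S\nabla(\varphi\circ\chi)\cdot\nabla(\psi\circ\chi)=\big((\nabla\varphi\cdot\nabla\psi)\circ\chi\big)\det D\chi
\end{equation}
for $\varphi,\psi\in W^{1,2}_{loc}$. We use the coordinate $\zeta=\xi+i\theta$ in the target, and denote by $\nu$ the image under $\chi$ of the measure with density $\kappa^5$. We have no uniform bound on the dilatation of $\chi$. The next lemma takes its place.

\begin{lemma}\label{chi}
Let $\varphi\in W^{1,2}(\Cy)$.
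\begin{itemize}
\item[(i)] If $z,z'$ have real parts $t\le t'$, then
\[
c(t'-t)-C\le\Re\chi(z')-\Re\chi(z)\le C(t'-t)+C .
\]
\item[(ii)] $\|\nabla(\varphi\circ\chi)\|_{L^r(Z_j)}\le C_r\|\nabla\varphi\|_{L^2(\chi(Z_j))}$ for $1\le r<2$, and\\ $\sum_j\|\varphi\circ\chi\|_{L^p(Z_j)}^2\le C_p\|\varphi\|_{W^{1,2}}^2$ for $p<\infty$.
\item[(iii)] $\nu(D_r(\zeta))\le C|\log r|^{-4}$ for $r\le\frac12$, and\\ $\|\varphi\|_{L^2(\nu)}\le\varepsilon\|\nabla\varphi\|_2+C_\varepsilon\|\varphi\|_2$ for all $\varepsilon>0$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $Y=\Cy(t_1,t_1+l)$ with $l\ge1$. The modulus of $\chi(Y)$ is $2\pi/\inf\int_YS\nabla\psi\cdot\nabla\psi$, where $\psi$ equals $0$ and $1$ on the two boundary circles. The choice $\psi=(t-t_1)/l$ shows that the infimum is at most $C/l$. It is at least $c/l$, because
\[
(2\pi)^2\le\Big(\int_Y|\nabla\psi|\Big)^2\le\int_Y2\kappa^3\int_YS\nabla\psi\cdot\nabla\psi .
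\]
So the modulus lies between $cl$ and $Cl$. By Teichm\"uller's theorem \cite[Ch.~III]{Ah}, a ring which separates the ends of $\Cy$, and whose modulus exceeds an absolute constant, contains a cylinder $\Cy(\xi_0,\xi_0+1)$. Hence we can fix $l\le C$ so that each $\chi(\Cy(jl,(j+1)l))$ contains some $\Cy(\xi_j,\xi_j+1)$. Then $\xi_{j+1}-\xi_j\ge1$. Also $\xi_{j+1}-\xi_j\le C$, since $\Cy(\xi_j,\xi_{j+1})\subset\chi(\Cy(jl,(j+2)l))$. If $jl\le t\le(j+1)l$, then $\xi_{j-1}<\Re\chi(z)<\xi_{j+1}$, and (i) follows.

(ii) The first bound follows from \eqref{energy}, \eqref{kappa} and H\"older's inequality. By (i), there are cutoffs $\eta_j(\xi)$ with $|\eta_j'|\le C$, equal to $1$ on $\chi(Z_j)$, whose supports have bounded overlap and lie in $\chi(\Cy(j-C,j+C))$. Sobolev's inequality and the first bound give $\|(\eta_j\varphi)\circ\chi\|_p\le C_p\|\nabla(\eta_j\varphi)\|_2$. Now square and sum.

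(iii) By (ii) and H\"older's inequality, $\|\varphi\|_{L^p(\nu)}\le C_p\|\varphi\|_{W^{1,2}}$ for $2\le p<\infty$. Taking $p=8$ and $\varphi=\min\{1,|\log r|^{-1}\log_+(1/|\cdot-\zeta|)\}$ gives the first bound. Next let $\sum\eta_k^2=1$, where the $\eta_k$ are supported in disks of radius $r$ and $\sum|\nabla\eta_k|^2\le Cr^{-2}$. Then
\[
\int|\varphi|^2d\nu\le C|\log r|^{-2}\sum_k\|\eta_k\varphi\|_{L^4(\nu)}^2\le C|\log r|^{-2}\big(\|\nabla\varphi\|_2^2+r^{-2}\|\varphi\|_2^2\big),
\]
and it suffices to take $r$ small.
\end{proof}

\begin{proposition}\label{carl}
There are $\tau_0,C_0,c_0>0$, depending only on $K$ and $\Lambda$, with the following property. Let $v\in C_0^\infty(G')$ be real, let $Pv=f+\divrg F$ with $f,F\in C_0^\infty(G')$, and put $a_j=\|f\|_{L^{3/2}(Z_j)}+\|F\|_{L^3(Z_j)}$. Then, for all $k$ and all $\tau\in\mathbb N+\frac12$ with $\tau\ge\tau_0$,
\[
\|v\|_{L^4(Z_k)}\le\sum_{j<k}e^{\tau(C_0-c_0(k-j))}a_j+\sum_{j\ge k}e^{C_0\tau(1+j-k)}a_j .
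\]
\end{proposition}
\begin{proof}
Let $U=v\circ\chi^{-1}$ and $g=\partial U$. Since $U$ is real, $|\nabla U|=2|g|$. Define $\widetilde W,\widetilde V$ by $\widetilde W\circ\chi=D\chi\,W/\det D\chi$ and $\widetilde V\circ\chi=V/\det D\chi$. The measures with densities $\frac12|\widetilde W|^2$ and $|\widetilde V|$ are dominated by $\nu$, because $S^{-1}W\cdot W\le2\kappa^5$ and $|V|\le\kappa^5$. Write $\widetilde W\cdot\nabla U=4\alpha g$, with $\alpha=0$ where $g=0$. Then $\alpha$ has compact support and $|\alpha|\le|\widetilde W|/2$.

Let $\psi\in W^{1,2}\cap L^\infty$ be complex valued with compact support. We have $\int\nabla U\cdot\nabla\psi=4\int g\,\bar\partial\psi$. So \eqref{energy} and the identity $S\nabla v=\cA\nabla v$ give
\begin{equation}\label{weak}
4\int g(\bar\partial\psi+\alpha\psi)=-\int\widetilde VU\psi+\int f\,(\psi\circ\chi)-\int F\cdot\nabla(\psi\circ\chi).
\end{equation}

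We first remove $\alpha$. Let $s$ be the convolution on $\Cy$ of $\alpha$ with $\frac1{2\pi}\coth(\zeta/2)$, so that $\bar\partial s=\alpha$. By Lemma \ref{chi}(iii), the $L^2$ norm of $\alpha$ on any cylinder of unit length is at most $C$, and
\[
\int_{D_{1/2}(\zeta)}\frac{|\alpha|}{|\cdot-\zeta|}\le C\sum_{n\ge1}\|\alpha\|_{L^2(D_{2^{-n}}(\zeta))}\le C\sum_{n\ge1}n^{-2}.
\]
The kernel tends exponentially to a constant at each end. It follows that the oscillation of $s$ on any cylinder of unit length is at most $C$. The same is then true of the $L^2$ norm of $\nabla s$, by the identity $\|\nabla\phi\|_2=2\|\bar\partial\phi\|_2$ applied to a cutoff times $s-\mathrm{const}$. Choose a function $\beta(\xi)$ with $|\beta'|\le C$ and $|\Re s-\beta|\le C$. With $n=\tau-\frac12$, set
\[
\lambda(\xi)=\tau\xi-\beta(\xi),\qquad y=e^\lambda U,\qquad E=e^{\tau\xi+in\theta-s}.
\]
Then $ce^\lambda\le|E|\le Ce^\lambda$. Since $\|\nabla y-\tau y\nabla\xi\|_2^2=\|\nabla y\|_2^2+\tau^2\|y\|_2^2$, for large $\tau$ we have
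\begin{equation}\label{gain}
\|\nabla y\|_2+\tau\|y\|_2\le C\|\nabla y-\lambda'y\nabla\xi\|_2=C\|e^\lambda\nabla U\|_2\le C\|Eg\|_2 .
\end{equation}

Now take $\psi=E\varphi$ in \eqref{weak}, where $\varphi\in C_0^\infty(\Cy;\mathbb C)$ and $\|\varphi\|_{W^{1,2}}\le1$. The left side becomes $4\int Eg\,(\bar\partial+\frac14)\varphi$. The operator $\bar\partial+\frac14$ acts on $e^{i\omega\xi+il\theta}$, $l\in\mathbb Z$, as multiplication by $\frac12(i\omega-l+\frac12)$. It is therefore an isomorphism from $W^{1,2}(\Cy)$ onto $L^2(\Cy)$, and the supremum over $\varphi$ of the modulus of the left side is at least $c\|Eg\|_2$.

By Lemma \ref{chi}(iii), the first term on the right of \eqref{weak} is bounded by
\[
C\|y\|_{L^2(\nu)}\|\varphi\|_{L^2(\nu)}\le C\varepsilon\|\nabla y\|_2+C_\varepsilon\|y\|_2 .
\]
Let $\lambda_j^+$ and $\lambda_j^-$ be the supremum and infimum of $\lambda$ on $\chi(Z_j)$. This set lies in a cylinder of length $C$, so $\|\nabla E/E\|_{L^2(\chi(Z_j))}\le C\tau$. As $\nabla\psi=E(\nabla\varphi+\varphi\nabla E/E)$, Lemma \ref{chi}(ii) and H\"older's inequality give
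\[
\|\psi\circ\chi\|_{L^3(Z_j)}+\|\nabla(\psi\circ\chi)\|_{L^{3/2}(Z_j)}\le C\tau e^{\lambda_j^+}.
\]
Combining these bounds with \eqref{gain}, we arrive at
\[
\|\nabla y\|_2+\tau\|y\|_2\le C\varepsilon\|\nabla y\|_2+C_\varepsilon\|y\|_2+C\tau\sum_je^{\lambda_j^+}a_j .
\]
We fix $\varepsilon$ small and then $\tau_0$ large, so as to absorb the first two terms on the right. By Lemma \ref{chi}(ii) again,
\[
\|v\|_{L^4(Z_k)}\le Ce^{-\lambda_k^-}\|y\|_{W^{1,2}}\le C\tau\sum_je^{\lambda_j^+-\lambda_k^-}a_j .
\]
For $\tau_0$ large we have $\tau/2\le\lambda'\le2\tau$, and Lemma \ref{chi}(i) yields the assertion.
\end{proof}

We now return to nonsmooth coefficients.

\begin{proposition}\label{three}
There are $k_0,\tau_1$, depending only on $K$ and $\Lambda$, with the following property. Let $L$ be admissible in $\Cy(-1,\infty)$ and let $u$ be a solution. Then, for all integers $k_0\le k<T$ and all $\tau\in\mathbb N+\frac12$ with $\tau\ge\tau_1$,
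\begin{equation}\label{threecyl}
\|u\|_{L^2(Z_k)}\le e^{-\tau}\|u\|_{L^2(\widehat Z_6)}+e^{C\tau T}\|u\|_{L^2(\widehat Z_T)} .
\end{equation}
\end{proposition}
\begin{proof}
Let $7\le k<T$ and $N=T+7$. By Lemma \ref{smooth}, it suffices to consider smooth $L$ and smooth $u$ in $G=\Cy(0,N)$, and to prove \eqref{threecyl} with the additional term $e^{C\tau T}\|Lu\|_{L^2(G)}$ on the right.

Let $v=u/m$, so that $Pv=e^{-\sigma}wLu$. By \eqref{mbd}, for $6\le j\le T$,
\[
\|v\|_{L^1(\widehat Z_j)}\le Ce^{-\mu(j)}\|u\|_{L^2(\widehat Z_j)},\qquad \|Pv\|_{L^{3/2}(\widehat Z_j)}\le Ce^{-\mu(j)}\|Lu\|_{L^2(G)},
\]
and $\|u\|_{L^2(Z_k)}\le Ce^{\mu(k)}\|v\|_{L^4(Z_k)}$. Take a standard cutoff $\eta(t)$ supported in $(6,T+1)$ and equal to $1$ on $[7,T]$. Then $P(\eta v)=f+\divrg F$, where
\[
f=\eta Pv-\cA\nabla v\cdot\nabla\eta+vW\cdot\nabla\eta,\qquad F=-v\cA\nabla\eta .
\]
For $6<j<T$ we have $a_j\le Ce^{-\mu(j)}\|Lu\|_{L^2(G)}$. For $j=6$ and $j=T$, Lemma \ref{cacc} and \eqref{kappa} give
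\[
a_j\le Ce^{-\mu(j)}\big(\|Lu\|_{L^2(G)}+\|u\|_{L^2(\widehat Z_j)}\big).
\]
The other $a_j$ vanish. Applying Proposition \ref{carl} to $\eta v$, and using $|\mu'|\le C$, we get
\[
\|u\|_{L^2(Z_k)}\le e^{Ck+\tau(C_0-c_0(k-6))}\|u\|_{L^2(\widehat Z_6)}+e^{C\tau T}\big(\|u\|_{L^2(\widehat Z_T)}+\|Lu\|_{L^2(G)}\big).
\]
The first factor is at most $e^{-\tau}$ when $\tau$ and $k$ are large enough.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{hardy}]
Assume first the hypotheses of Theorem \ref{hardy}, and pass to the cylinder by $x=Re^{-1-z}$. If $u$ is not zero on some $Z_k$ with $k\ge k_0$, we fix $\tau$ so large that the first term on the right of \eqref{threecyl} is at most half of the left side. Then
\[
\|u\|_{L^2(\widehat Z_T)}\ge\tfrac12e^{-C\tau T}\|u\|_{L^2(Z_k)}\qquad\text{for all }T>k .
\]
This proves the following alternative, where $\gamma=e^{-1-k_0}$:
\begin{equation}\label{alt}
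\text{either } u=0\text{ in }D_{\gamma R},\quad\text{or }\int_{D_r}u^2\ge r^n\text{ for some $n$ and all small }r .
\end{equation}

Now assume the hypotheses of Theorem \ref{main}, and let $x_1\in\Omega$. For some $R\le1$ and $\Lambda$, we have \eqref{semi} and $\int Q\le\Lambda$ in $D_{2R}(x_1)$. So \eqref{alt} holds around every point of $D_R(x_1)$, with the same $\gamma R$. Consequently, the set of zeros of infinite order of $u$ is both open and closed in $\Omega$, and $u$ vanishes near each of its points. This proves the first assertion of Theorem \ref{main}. For the second, note that
\[
\fa(\varphi,\varphi)\ge\frac1{2K}\int|\nabla\varphi|^2-K\int Q_0\varphi^2,\qquad Q_0=|B|^2+|C|^2+d_- .
\]
On a small disk, Trudinger's inequality bounds $\int Q_1\varphi^2$ by a constant times $\|Q_1\|_{L\log L}\|\nabla\varphi\|_2^2$. Splitting $Q_0$ into a bounded function and a function $Q_1$ of small norm, we obtain \eqref{semi}.

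Finally, the operator of Theorem \ref{hardy} satisfies the hypotheses of Theorem \ref{main} in $D_R\setminus\{0\}$. Hence the first case of \eqref{alt} forces $u\equiv0$.
\end{proof}

\section{Counterexamples}
We construct a function which is harmonic except for logarithmic poles accumulating at a zero of infinite order, and then modify it near the poles. The use of concentrated potentials is in the spirit of \cite{KN,KT}. In this section $z$ is the complex coordinate of the plane, the drift is called $b$, and $C$ denotes absolute constants.

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $p_1>0$ be sufficiently small and $0<p_{j+1}\le p_j^4$, so that $4^j\le\log(1/p_j)$. The disks $E_j=D_{p_j/2}(p_j)$ are disjoint. Let
\[
f(z)=\prod_{j\ge1}\frac z{z-p_j}.
\]
Outside $\bigcup E_j$, the $i$-th factor has modulus at most $2|z|/p_i$. Any subproduct is bounded there by $C$: the factors with $p_i\ge2|z|$ are at most $1$, those with $p_i\le|z|/2$ are at most $e^{2p_i/|z|}$, and there is at most one other, which is at most $3$. Hence
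\begin{equation}\label{fbd}
|f(z)|\le C\prod_{i<j}\frac{2|z|}{p_i}\qquad\text{for all $j$ and all }z\notin\bigcup E_i .
\end{equation}
The residue $c_j$ of $f$ at $p_j$ is real, and $|c_j|$ is comparable to $p_j\prod_{i<j}(p_j/p_i)$. In particular $c_j=O(p_j^n)$ for every $n$.

Let $U(z)=\Re\int_0^zf$, where the path leaves $0$ along the negative axis. This function is single valued, because the residues are real and the integrals of $f$ over suitable small circles about $0$ tend to zero. By \eqref{fbd}, $|U|+|\nabla U|=O(|z|^n)$ outside $\bigcup E_j$ for every $n$, and $|U|+p_j|\nabla U|\le C4^j|c_j|$ on $\partial E_j$. In $E_j$, put $\ell=\log(1/|z-p_j|)$. Then $U=c_j(h_j-\ell)$ with $h_j$ harmonic, and the maximum principle gives
\begin{equation}\label{hbd}
|h_j|\le C\log(1/p_j),\qquad|\nabla h_j|\le Cp_j^{-2}.
\end{equation}

Let $\lambda_j=1/p_j$ and $E_j'=\{\ell>\lambda_j\}\subset E_j$. We set $u=U$ outside $\bigcup E_j'$, and $u=c_j(h_j-g_j(\ell))$ in $E_j'$, where $g_j(\lambda_j)=\lambda_j$ and
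\[
\text{(a)}\quad g_j'(\ell)=e^{-2(\ell-\lambda_j)},\qquad\qquad\text{(b)}\quad g_j'(\ell)=(\lambda_j/\ell)^{\gamma_j},\quad\gamma_j=\tfrac12+\tfrac1j .
\]
Then $u$ is $C^1$ across $\partial E_j'$, and $\Delta u=-c_je^{2\ell}g_j''$ in $E_j'$. In both cases
\[
\int_{E_j}u^2+|\nabla u|^2\le Cc_j^2(p_j^{-2}+j\lambda_j),\qquad\int_{E_j}|\Delta u|=2\pi|c_j| .
\]
So $u\in W^{1,2}(D_1)$, and $u$ has a zero of infinite order at $0$ without vanishing identically near it. Since $\nabla u\in L^2$ and $\Delta u\in L^1$, a cutoff argument shows that the distributional Laplacian has no singular part at the points $p_j$ or at $0$. Below, $o(1)$ refers to $j\to\infty$, and all such terms are less than $\frac12$ in modulus because $p_1$ is small.

In case (a), let $d=\Delta u/u$ in the disks $E_j'$ and $d=0$ elsewhere. By \eqref{hbd}, $u=-c_j\lambda_j(1+o(1))$ in $E_j'$. Hence, in $E_j'$,
\[
d=-2(1+o(1))\lambda_j^{-1}e^{2\lambda_j},\qquad |d|\le s_j:=4p_je^{2/p_j}.
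\]
We can choose the $p_j$ inductively so that $\Phi(s_j)\le2^{-j}s_j\log s_j$. As $|E_j'|=\pi e^{-2\lambda_j}$ and $\log s_j\le2\lambda_j$, we get $\int_{E_j'}\Phi(|d|)\le8\pi2^{-j}$.

In case (b), let $b=\Delta u\,\nabla u/|\nabla u|^2$ in the disks $E_j'$ and $b=0$ elsewhere. In $E_j'$ we have $e^\ell g_j'\ge e^{\lambda_j}$, so \eqref{hbd} gives $|\nabla u|=(1+o(1))|c_j|e^\ell g_j'$. Hence $|b|=(1+o(1))\gamma_je^\ell/\ell$, and for $0\le a<1$
\[
\int|b|^2\log^a(e+|b|)\le C\sum_j\int_{\lambda_j}^\infty\ell^{a-2}\,d\ell<\infty .
\]

It remains to prove \eqref{theta}. In $E_j'$ we have $Q=(1+o(1))e^{2\ell}q_j(\ell)$, where $q_j=2\lambda_j^{-1}e^{-2(\ell-\lambda_j)}$ in case (a) and $q_j=\gamma_j^2\ell^{-2}$ in case (b). In particular $\int_{E_j'}Q\le Cp_j$. Given $\varphi\in C_0^\infty(D_1)$, let $\varphi_j(\ell)$ be its mean on the circle $|z-p_j|=e^{-\ell}$, and let $\bar\varphi_j$ be its mean on $\partial E_j$. Then
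\begin{align*}
\int_{E_j'}Q(\varphi-\varphi_j)^2&\le o(1)\int_{E_j}|\nabla\varphi|^2,\\
\int_{E_j'}Q(\varphi_j-\bar\varphi_j)^2&\le(1+o(1))\int_{E_j}|\nabla\varphi|^2,\\
\int_{E_j'}Q\bar\varphi_j^{\,2}&\le Cp_j\log(1/p_j)\int_{D_1}|\nabla\varphi|^2 .
\end{align*}
The first line is Wirtinger's inequality, together with $\sup q_j\to0$. In case (a), the second line follows from $2\pi(\varphi_j-\bar\varphi_j)^2\le\ell\int_{E_j}|\nabla\varphi|^2$ and $\int_{\lambda_j}^\infty\ell q_j\,d\ell\to1$. In case (b) it follows from Hardy's inequality on a half line and $4\gamma_j^2\to1$. The third line follows from $\bar\varphi_j^{\,2}\le C\log(1/p_j)\|\nabla\varphi\|_2^2$.

Summing over $j\ge j_0$, with $j_0$ large, and using Minkowski's inequality, we obtain \eqref{theta}. Summing over all $j$ shows that $Qu^2\in L^1_{loc}$, so $u$ is a solution in our sense.
\end{proof}

\textbf{Concluding Remark.} The proofs in Sections 2 and 3 use only Definition \ref{adm}. Hence Theorem \ref{main} also holds for $-\divrg(A\nabla u)+b\cdot\nabla u+du$ with arbitrary real distributions $b$ and $d$, provided that its form is locally bounded on $W^{1,2}$ and satisfies \eqref{semi}. The argument is also quantitative. By \eqref{threecyl}, a solution on a half cylinder decays at an exponential rate of at most
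\[
C\Big(1+\log_+\big(\|u\|_{L^2(\widehat Z_6)}/\|u\|_{L^2(Z_{k_0})}\big)\Big),
\]
measured in $L^2(\widehat Z_T)$ as $T\to\infty$. This is a result of Landis type on the two-dimensional cylinder, for measurable leading coefficients and with no logarithmic loss in $T$.

\begin{thebibliography}{99}
\bibitem{Ah} L.~V. Ahlfors, \emph{Lectures on quasiconformal mappings}, 2nd ed., Amer. Math. Soc., 2006.
\bibitem{A} G. Alessandrini, \emph{Strong unique continuation for general elliptic equations in 2D}, J. Math. Anal. Appl. 386 (2012); arXiv:1004.4527.
\bibitem{AM} G. Alessandrini and R. Magnanini, \emph{Elliptic equations in divergence form, geometric critical points of solutions, and Stekloff eigenfunctions}, SIAM J. Math. Anal. 25 (1994).
\bibitem{AB} S. Alinhac and M.~S. Baouendi, \emph{A counterexample to strong uniqueness for partial differential equations of Schr\"odinger's type}, Comm. Partial Differential Equations 19 (1994).
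\bibitem{BN} L. Bers and L. Nirenberg, \emph{On a representation theorem for linear elliptic systems with discontinuous coefficients and its applications}, Convegno Internazionale sulle Equazioni Lineari alle Derivate Parziali, Cremonese, Roma, 1955.
\bibitem{Bo} B. Bojarski, \emph{Generalized solutions of a system of differential equations of first order and of elliptic type with discontinuous coefficients}, Mat. Sb. 43 (1957).
\bibitem{CS} S. Chanillo and E. Sawyer, \emph{Unique continuation for $\Delta+v$ and the C. Fefferman--Phong class}, Trans. Amer. Math. Soc. 318 (1990).
\bibitem{CLMS} R. Coifman, P.-L. Lions, Y. Meyer and S. Semmes, \emph{Compensated compactness and Hardy spaces}, J. Math. Pures Appl. 72 (1993).
\bibitem{DW} B. Davey and J.-N. Wang, \emph{Landis' conjecture for general second order elliptic equations with singular lower order terms in the plane}, J. Differential Equations 268 (2020).
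\bibitem{KN} C. Kenig and N. Nadirashvili, \emph{A counterexample in unique continuation}, Math. Res. Lett. 7 (2000).
\bibitem{KW} C. Kenig and J.-N. Wang, \emph{Quantitative uniqueness estimates for second order elliptic equations with unbounded drift}, arXiv:1407.1536.
\bibitem{KS} D. Kinzebulatov and L. Shartser, \emph{Schr\"odinger operators and unique continuation. Towards an optimal result}, arXiv:0902.0423.
\bibitem{KT} H. Koch and D. Tataru, \emph{Sharp counterexamples in unique continuation for second order elliptic equations}, J. Reine Angew. Math. 542 (2002).
\bibitem{LS} K. Le Balc'h and D.~A. Souza, \emph{Quantitative unique continuation for real-valued solutions to second order elliptic equations in the plane}, arXiv:2401.00441.
\bibitem{LMNN} A. Logunov, E. Malinnikova, N. Nadirashvili and F. Nazarov, \emph{The Landis conjecture on exponential decay}, arXiv:2007.07034.
\bibitem{MV} V.~G. Maz'ya and I.~E. Verbitsky, \emph{Form boundedness of the general second-order differential operator}, Comm. Pure Appl. Math. 59 (2006).
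\bibitem{P} Y. Pan, \emph{Unique continuation for Schr\"odinger operators with singular potentials}, Comm. Partial Differential Equations 17 (1992).
\bibitem{PW} Y. Pan and T. Wolff, \emph{A remark on unique continuation}, J. Geom. Anal. 8 (1998).
\bibitem{PZ} Y. Pan and Y. Zhang, \emph{Unique continuation of Schr\"odinger-type equations for $\bar\partial$}, arXiv:2404.01947.
\bibitem{Sa} E. Sawyer, \emph{Unique continuation for Schr\"odinger operators in dimension three or less}, Ann. Inst. Fourier 34 (1984).
\bibitem{Sc} F. Schulz, \emph{On the unique continuation property of elliptic divergence form equations in the plane}, Math. Z. 228 (1998).
\end{thebibliography}
\end{document}
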